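\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\gs}{\mathfrak S}
\newcommand{\gt}{\mathfrak t}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\gL}{\mathfrak L}
\newcommand{\gD}{\mathfrak D}
\newcommand{\be}{\mathbf e}
\newcommand{\FrR}{\operatorname{Fr}R}
\newcommand{\upi}{\underline\pi}
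\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Ordinary lifts and overconvergence]{Ordinary lifts, the operator $\psi$,
and overconvergence of \'etale $(\varphi,\tau)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. Gao and Liu proved that the \'etale
$(\varphi,\tau)$-module of every $p$-adic Galois representation of $K$ is
overconvergent. We give a short proof, valid for all $p$. After a tame extension, a
torsion representation of length $N$ becomes a quotient of an ordinary lattice of rank
$N$. We construct a Kisin module for this ordinary representation by hand, and obtain an
overconvergent basis by iterating the operator $\psi$. The argument does not use Kisin's
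theory of crystalline representations, the theorem of Cherbonnier and Colmez, or locally
analytic vectors. It gives a radius of overconvergence that depends only on the rank and
on the ramification index of $K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorem}
Fix a prime $p$ and a finite extension $K/\Qp$, with residue field $k$, ramification
index $e$ and absolute Galois group $G_K$. Let $T$ be a finite free
$\Zp$-representation of $G_K$. Its \'etale $(\varphi,\tau)$-module, introduced by Caruso
\cite{Car} and taken here in the form given in \cite{GL}, consists of the modules
$$M(T)=(\cO_{\widehat\E^{\rm ur}}\otimes_{\Zp}T)^{G_\infty},\qquad
\hat M(T)=(W(\FrR)\otimes_{\Zp}T)^{H_\infty},$$
with their Frobenius maps and the Galois action on $\hat M(T)$. The notation is recalled
in \S\ref{subsec notation}. For $r>0$, their overconvergent parts are
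$$M^{\dagger,r}(T)=(\cO^{\dagger,r}_{\widehat\E^{\rm ur}}\otimes_{\Zp}T)^{G_\infty},\qquad
\hat M^{\dagger,r}(T)=(W(\FrR)^{\dagger,r}\otimes_{\Zp}T)^{H_\infty}.$$
The $(\varphi,\tau)$-module is called \emph{overconvergent} if, for some $r$, the natural
maps
\begin{equation}\label{eq OC}
\cO_\E\otimes_{\cO_\E^{\dagger,r}}M^{\dagger,r}(T)\to M(T),\qquad
W(F_\tau)\otimes_{W(F_\tau)^{\dagger,r}}\hat M^{\dagger,r}(T)\to\hat M(T)
\end{equation}
are isomorphisms. Caruso asked in \cite[\S4]{Car} whether this always holds, and Gao and
Liu showed that it does \cite[Thm.~1.1.1]{GL}. We reprove their theorem in the following
explicit form.

\begin{thm}\label{thm main}
Let $T$ be a finite free $\Zp$-representation of $G_K$ of rank $d\ge1$. Then its
$(\varphi,\tau)$-module is overconvergent. More precisely, both maps \eqref{eq OC} are
isomorphisms whenever $0<r<1/(7ed^2)$.
\end{thm}

\begin{remark}
\begin{enumerate}[leftmargin=*]
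\item The range obtained in \cite[\S6.2]{GL}, in the same normalization, is
$r<1/(21pfe^2d^2p^{fd})$, where $f=[k:\Fp]$.
\item Gao and Poyeton \cite{GP} found a second proof, which applies to any perfect
residue field. Like \cite{GL}, we use that $k$ is finite, so we do not recover that
generality.
\item Du and Liu \cite{DL} extended the theorem to Laurent $F$-crystals on the prismatic
site of $\cO_K$. Their argument builds on the earlier overconvergence results and on the
computations of \cite{GL}.
\end{enumerate}
\end{remark}

\subsection{Why another proof?}
Each of the existing proofs starts from a deep theorem and adds a long argument to it. The
proof in \cite{GL} relies on the results of Kisin \cite{Kis} and Liu \cite{Liu10} on
lattices in crystalline representations, and through them on Kedlaya's slope filtrations.
It then carries out a detailed study of maximal liftable Kisin models. The proof in
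\cite{GP} relies on the overconvergence of $(\varphi,\Gamma)$-modules \cite{CC98}. It
transfers this to the Kummer tower by computing locally analytic vectors in period rings
and performing a descent.

The proof below needs none of these. Its inputs are Fontaine's equivalence for \'etale
$\varphi$-modules, Tate's theorems on local Galois cohomology, and the basic properties
of $B_\cris$ and $B_\dR$. They are stated in \S\ref{subsub inputs}.

\subsection{Strategy of proof}
We keep the starting idea of Gao and Liu, which is to write $T/p^nT$ as a quotient of a
crystalline lattice whose weights grow linearly in $n$ (a \emph{loose lift}). There are
three steps.

First, over a tame extension $T/p^nT$ is unipotent, and we lift it one copy of $\Fp$ at a
time. The result is a lattice of rank $nd$ with graded pieces
$\Zp,\Zp(2),\dots,\Zp(2nd-2)$. This is a pared-down version of the construction in
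\cite[\S3]{GL}.

Second, such a representation is built from twists and Bloch--Kato exponentials. Each
exponential can be computed by solving an equation $\varphi(y)-y=m$, and the solution
provides one more basis vector of a Kisin module.

Third, we have to pass from bounds modulo each $p^n$ to a single basis of $M(T)$. In
\cite[\S\S4--6]{GL} this is done by comparing the Kisin models for consecutive values of
$n$, which takes up much of that paper. Our main observation is that no comparison is
needed. The left inverse $\psi$ of $\varphi$ is defined on $M(T)$ without reference to any
lift, and its iterates move every element into $u^{-1}$ times the model at level $n$, for
each $n$. Limit points of these iterates therefore satisfy all the bounds at once.

The contracting behaviour of $\psi$ is well known for $(\varphi,\Gamma)$-modules. It
underlies Colmez's modules $D^\natural$ and $D^\sharp$ \cite{Col}, and in \cite{CC99} it
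is combined with overconvergence to show that $\psi$-invariant elements are
overconvergent. Here we use it to prove overconvergence itself.

\subsection{Structure of the paper}
In \S\ref{sec psi} we set up $\psi$, tame base change and the period $\gt$. The three
steps above occupy \S\ref{sec lift}, \S\ref{sec model} and \S\ref{sec OC} respectively.

\subsection{Notations}\label{subsec notation}

\subsubsection{Rings and groups}
Let $R=\varprojlim_{x\mapsto x^p}\cO_{\overline K}/p$. It is a valuation ring whose
fraction field $\FrR$ is algebraically closed. Choose a uniformizer $\pi$ of $K$, with
Eisenstein polynomial $E$ over $W(k)$, and a compatible system $\upi=(\pi_n)\in R$ of
$p^n$-th roots of $\pi$. The valuation $v_R$ is normalized by $v_R(\upi)=1$. Put
$K_\infty=\bigcup_nK(\pi_n)$ and
$$G_\infty=\Gal(\overline K/K_\infty),\qquad
H_\infty=\Gal(\overline K/K_\infty(\mu_{p^\infty})),\qquad F_\tau=(\FrR)^{H_\infty}.$$

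Let $u=[\upi]$ and $\gs=W(k)[\![u]\!]\subset W(R)$, and write $E$ for $E(u)$. Let
$\cO_\E\subset W(\FrR)$ be the $p$-adic completion of $\gs[1/u]$, and $\E=\cO_\E[1/p]$.
We write $\A$ for $\cO_{\widehat\E^{\rm ur}}$, the $p$-adic completion of the maximal
unramified extension of $\cO_\E$ in $W(\FrR)$. Thus $\A/p=k(\!(u)\!)^{\rm sep}$. For $r>0$
we have the subring
$$W(\FrR)^{\dagger,r}=\Big\{\sum_{i\ge0}p^i[x_i]\ :\ i+rv_R(x_i)\to+\infty\Big\}$$
of $W(\FrR)$, and we put $A^{\dagger,r}=A\cap W(\FrR)^{\dagger,r}$ for any subring
$A\subset W(\FrR)$.

All representations are continuous, and unadorned tensor products are over $\Zp$. On the
tensor product of a period ring with a representation, $\varphi$ acts through the first
factor. We fix a basis $\varepsilon$ of $\Zp(1)$ and put $t=\log[\varepsilon]$. The
functors $D_\cris$ and $D_\dR$ are the covariant ones.

\subsubsection{Results taken from the literature}\label{subsub inputs}
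We use the following classical facts.
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item\label{in F} (\cite[A.1.2]{Fon90}, together with \cite{Win}.) On finitely generated
$\Zp$-representations of $G_\infty$, the functor $M(T)=(\A\otimes T)^{G_\infty}$ is exact,
takes values in finitely generated $\cO_\E$-modules, and satisfies
$\A\otimes_{\cO_\E}M(T)=\A\otimes T$.

\item\label{in T} (Tate; see \cite[Ch.~VII]{NSW}.) For a finite free
$\Zp$-representation $\Lambda$ of $G_K$, the group $H^2(G_K,\Lambda)$ is Pontryagin dual
to $\Hom(\Lambda,\mu_{p^\infty})^{G_K}$, and restriction to a finite extension is dual to
the trace. For a $\Qp$-representation $U$ such that $U$ and $U^\vee(1)$ have no non-zero
invariants, $\dim H^1(G_K,U)=[K:\Qp]\dim U$.

\item\label{in B} (\cite{Fon94}, \cite[Prop.~1.17]{BK}.) The ring $B_\cris^+$ is a
$\Qp$-Banach algebra with unit ball $A_\cris$, and it maps continuously to each Banach
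algebra $B_\dR^+/t^h$. Both $t$ and $E$ are uniformizers of $B_\dR^+$. We have
$B_\dR^{G_K}=K$, $B_\cris^{G_K}=W(k)[1/p]$, and an exact sequence
$$0\to\Qp\to B_\cris^{\varphi=1}\to B_\dR/B_\dR^+\to0.$$
\end{enumerate}

\section{\'Etale $\varphi$-modules and the operator $\psi$}\label{sec psi}
In this section, we recall the operator $\psi$ and the period $\gt$, and describe the tame
extensions over which we will work. This material is standard.

\subsection{The operator $\psi$}
The elements $1,u,\dots,u^{p-1}$ form a basis of $\A$ over $\varphi(\A)$, because they do
so modulo $p$. Define $\psi:\A\to\A$ by $\psi(\sum_{i=0}^{p-1}u^i\varphi(a_i))=a_0$. This
map is $\Zp$-linear and commutes with $G_\infty$. It therefore acts on $\A\otimes T$ and on
$M(T)$, functorially in $T$. For $a\in\A$ and $x\in\A\otimes T$, the definition gives
\begin{equation}\label{eq psi}
\psi(\varphi(a)x)=a\psi(x),\qquad\psi(a\varphi(x))=\psi(a)x,\qquad
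x=\sum_{i=0}^{p-1}u^{-i}\varphi(\psi(u^ix)).
\end{equation}

\subsection{Tame base change}\label{subsec tame}
For each $\ell\ge1$ prime to $p$, fix an $\ell$-th root
$\underline\varpi=(\varpi_n)\in R$ of $\upi$. We call $K'/K$ a \emph{standard tame
extension} if $K'$ is a finite unramified extension of $K(\varpi_0)$ for some $\ell$.
Every finite tame extension of $K$ is contained in a standard one.

We mark with a prime the objects attached to $K'$ and $\underline\varpi$. Thus $k'$ is the
residue field, $K_0'=W(k')[1/p]$, and $\gs'=W(k')[\![v]\!]$ with $v=[\underline\varpi]$.
Since $v^\ell=u$, the Eisenstein polynomial of $\varpi_0$, evaluated at $v$, is the same
element $E$ as before. The ring $\A$ is also unchanged, since $k'(\!(v)\!)$ is finite
separable over $k(\!(u)\!)$. We have $G'_\infty\subset G_\infty$, so
$M'(T)=(\A\otimes T)^{G'_\infty}$ contains $M(T)$ and is stable under $\psi$. Moreover
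\begin{equation}\label{eq psi tame}
\psi(\gs')\subset\gs'.
\end{equation}
Indeed, $\gs'=\bigoplus_{j=0}^{p-1}v^j\varphi(\gs')$. For $0<j<p$ we can write
$j=\ell i+pq$ with $0<i<p$ and $q\in\mathbb Z$, and then
$\psi(v^j)=\psi(u^i\varphi(v^q))=0$.

\subsection{The period $\gt$}
Put $c=p/E(0)\in W(k)^\times$. The element $\gt$ below and its relation with $t$ are taken
from \cite[Ex.~2.3.5, Ex.~5.3.3]{Liu07}. We include the short proofs.

\begin{lemma}\label{lem solve}
\begin{enumerate}[leftmargin=*]
\item For $b\in W(R)$, the map $\varphi-b:W(R)\to W(R)$ is surjective.
\item If $y\in W(\FrR)$ and $\varphi(y)-y\in\A$, then $y\in\A$.
\item There exists $\gt\in W(R)\cap\A^\times$ with $\varphi(\gt)=cE\gt$.
\end{enumerate}
\end{lemma}
\begin{proof}
A polynomial $X^p-\bar bX-\bar a$ is monic, and it is separable if $\bar b\ne0$. By
successive approximation, $\varphi-b$ is therefore surjective on $W(R)$ for $b\in W(R)$,
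and on $\A$ for $b\in\A^\times$. This gives (1), and also (2) because
$W(\FrR)^{\varphi=1}=\Zp$. For (3), take $b=cE$, lift a non-zero root of $X^p-\bar bX$, and
correct the lift by a multiple of $p$ so that it is killed by $\varphi-b$. This can be done
both in $W(R)$ and in $\A$, and the ratio of the two solutions lies in $\Zp^\times$.
\end{proof}

Let $\mathscr S$ be the closure of $\gs[1/p]$ in $B_\cris^+$. The element
$u^e\in E+p\gs$ has divided powers in $A_\cris$, so
\begin{equation}\label{eq decay}
u^j\in\lfloor j/e\rfloor!\,A_\cris\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{lem t}
\begin{enumerate}[leftmargin=*]
\item For $h,n\ge0$ we have $u^{e(h+n)}\in\gt^hW(R)+p^nW(R)$.
\item We have $\varphi(E)\in\mathscr S^\times$, and $t=\lambda\varphi(\gt)$ for some
$\lambda\in\mathscr S^\times$.
\item The element $\gt$ is a unit in $B_\dR^+$, and $G_\infty$ acts on it by the
cyclotomic character. All $\varphi^n(\gt)$, $n\ge0$, are units in $B_\cris$.
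\end{enumerate}
\end{lemma}
\begin{proof}
(1) The reduction of $\gt$ modulo $p$ has valuation $e/(p-1)\le e$, so $u^e$ lies in the
ideal $(\gt,p)$ of $W(R)$.

(2) Write $cE/p=1+y$, with $y\in uW(k)[u]+(u^e/p)W(k)$. By \eqref{eq decay}, the elements
$\varphi^n(y)$ for $n\ge1$ lie in $A_\cris$, are topologically nilpotent, and tend to $0$.
Hence the product $\lambda_0=\prod_{n\ge1}\varphi^n(cE/p)$ and each of its factors are units
of $\mathscr S$. The non-zero element $t_0=\lambda_0\varphi(\gt)$ is divisible by $E$ and
satisfies $\varphi(t_0)=pt_0$. So $t_0/t\in B_\cris^{\varphi=1}\cap B_\dR^+=\Qp$.

(3) This follows from $t=\lambda cE\gt$, since $G_\infty$ fixes $\mathscr S$.
\end{proof}

By (3), the ring obtained from $W(R)$ by inverting $p$ and all $\varphi^n(\gt)$ is a
subring both of $W(\FrR)[1/p]$ and of $B_\cris$, compatibly with $\varphi$ and $G_\infty$.
Whenever we move an element from one of these two rings to the other, it is through this
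common subring.

\section{Loose ordinary lifts of torsion representations}\label{sec lift}
In this section, we show that over a tame extension, any torsion representation is a
quotient of an ordinary lattice of a very special shape.

\subsection{Staircase representations}
\begin{defn}
A finite free $\Zp$-representation $L$ of $G_{K'}$ is a \emph{staircase} of rank $N$ if it
has a stable filtration $L=L^0\supset L^1\supset\dots\supset L^N=0$ with
$L^j/L^{j+1}\simeq\Zp(2j)$. We use the same word for $\Qp$-representations, with
$\Qp(2j)$ in place of $\Zp(2j)$.
\end{defn}

\subsection{Existence of lifts}
\begin{thm}\label{thm lift}
Let $T$ be a representation of $G_K$ on a $\Zp$-module of finite length $N$. There exist a
standard tame extension $K'/K$, a staircase $\Zp$-representation $L$ of $G_{K'}$ of rank
$N$, and a $G_{K'}$-equivariant surjection $L\onto T$.
\end{thm}
\begin{proof}
\textbf{Step 1.} Wild inertia is a normal pro-$p$ subgroup of $G_K$, so it acts trivially
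on $\mu_p$ and on the simple subquotients of $T$. Choose a standard tame extension $K'$
such that $G_{K'}$ acts trivially on all of these. As a $G_{K'}$-module, $T$ is then a
successive extension of $N$ copies of $\Fp$, and $\Zp(j)/p\simeq\Fp$ for every $j$.

\textbf{Step 2.} We treat all such $G_{K'}$-modules $T$ by induction on $N$, allowing $K'$
to be replaced by a finite unramified extension. The case $N=0$ is trivial. For $N\ge1$,
choose a submodule $\Fp\subset T$ and a surjection $L_0\onto T/\Fp$ from a staircase of
rank $N-1$. The fibre product $P=L_0\times_{T/\Fp}T$ surjects onto $T$ and is an extension
of $L_0$ by $\Fp$. Since $L_0$ is free over $\Zp$, this extension is given by a class in
$$H^1(G_{K'},\Hom(L_0,\Fp))=H^1(G_{K'},\Lambda/p\Lambda),\qquad
\Lambda:=\Hom(L_0,\Zp(2N-2)).$$
The graded pieces of $\Lambda$ are the $\Zp(2j)$ with $1\le j\le N-1$. By Lemma
\ref{lem obstruction} below, the class lifts to $H^1(G_{K'},\Lambda)$ after an unramified
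extension. The lifted class defines an extension $L$ of $L_0$ by $\Zp(2N-2)$ whose pushout
along $\Zp(2N-2)\onto\Fp$ is $P$. So $L$ is a staircase of rank $N$, and
$L\onto P\onto T$.
\end{proof}

The proof of the next lemma is the trace argument of \cite[Thm.~3.2.1]{GL}. Gao and Liu
credit results of that part of their paper to unpublished work of Gee, Liu and Savitt.

\begin{lemma}\label{lem obstruction}
Let $\Lambda$ be a representation of $G_{K'}$ which is a successive extension of modules
$\Zp(j)$ with $j\ge2$. There is a finite unramified extension $K''/K'$ such that the
restriction of every class in $H^1(G_{K'},\Lambda/p\Lambda)$ lifts to
$H^1(G_{K''},\Lambda)$.
\end{lemma}
\begin{proof}
The obstruction to lifting lies in $H^2(G_{K'},\Lambda)$. Put
$B=\Hom(\Lambda,\mu_{p^\infty})$. By \ref{in T}, it is enough to make the trace
$B^{G_{K''}}\to B^{G_{K'}}$ vanish. The graded pieces of $B$ are $(\Qp/\Zp)(1-j)$ with
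$1-j\ne0$, so the group $B^I$ of inertia invariants is finite. Let $b$ be its order, and
let $a$ be the order of the Frobenius automorphism $\sigma$ of $B^I$. If $K''/K'$ is
unramified of degree $ab$, the trace is $\sum_{i<ab}\sigma^i=b\sum_{i<a}\sigma^i=0$.
\end{proof}

\section{Kisin models of staircase representations}\label{sec model}
In this section, we construct a Kisin module, with $p$ inverted, for each staircase. We fix
a standard tame extension $K'$, and all representations are $\Qp$-representations of
$G_{K'}$.

\subsection{Good models}
For a representation $V$ and $h\ge0$, consider the Banach space
$B_h(V)=t^{-h}B_\cris^+\otimes V$. The operator $\varphi$ on it has norm at most $p^h$. For
an $\gs'[1/p]$-submodule $\M\subset M'(V)$, let $\varphi^*\M$ denote the $\gs'[1/p]$-span of
$\varphi(\M)$.

\begin{defn}\label{def good}
A \emph{good model of height $h$} for $V$ is the $\gs'[1/p]$-span $\M$ of an $\E'$-basis of
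$M'(V)$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\M\subset\varphi^*\M\subset\M[1/E]$;
\item $\gt^h\M\subset W(R)\otimes V$;
\item $V$ is crystalline, and $D_\cris(V)$ lies in the closure $\overline{\varphi^*\M}$ of
$\varphi^*\M$ in $B_h(V)$.
\end{enumerate}
\end{defn}

Condition (c) makes sense because (b) and Lemma \ref{lem t}(2) give
$$\varphi^*\M\subset\varphi(\gt)^{-h}W(R)\otimes V\subset B_h(V).$$
The closure $\overline{\varphi^*\M}$ is a module over $\gs'[1/p]$ and over $\mathscr S$. It
is stable under $\varphi$, because $\varphi(\varphi^*\M)\subset(\varphi^*\M)[1/\varphi(E)]$
by (a), and $\varphi(E)\in\mathscr S^\times$.

\subsection{Existence of good models}
\begin{thm}\label{thm model}
A staircase $V$ of dimension $N\ge1$ has a good model of height $2N-2$.
\end{thm}

\begin{remark}
Only (a) and (b) are used in \S\ref{sec OC}; condition (c) serves to carry the induction.
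That $V$ is crystalline is classical \cite{BK,PR}, and that it has finite height is a
special case of Kisin's theorem \cite{Kis}. We use neither fact. Computing an exponential
by solving equations for $1-\varphi$ is a familiar technique from explicit reciprocity
laws; see for example \cite{Ber}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm model}]
For $N=1$, take $\M=\gs'[1/p]$. Let $N\ge2$ and $h=2N-2$. We have an exact sequence
$$0\to U\to V\to\Qp\to0,$$
in which $U(-2)$ is a staircase of dimension $N-1$.

\textbf{Step 1.} \emph{A model for $U$.} By induction, $U(-2)$ has a good model $\M_0$ of
height $h-2$. Put $\N=\gt^{-2}\M_0\otimes\varepsilon^{\otimes2}$. It is spanned by a basis of
$M'(U)$, since $\gt^{-1}\otimes\varepsilon$ is $G_\infty$-invariant. We have
$$\varphi^*\N=\varphi(\gt)^{-2}\varphi^*\M_0\otimes\varepsilon^{\otimes2},\qquad
D_\cris(U)=t^{-2}D_\cris(U(-2))\otimes\varepsilon^{\otimes2}.$$
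As $\varphi(\gt)=cE\gt=\lambda^{-1}t$, it follows that $\N$ is a good model of height $h$
for $U$.

\textbf{Step 2.} \emph{The class of $V$ is an exponential.} For $a\in D_\dR(U)$, there is
by \ref{in B} an $x\in B_\cris^{\varphi=1}\otimes U$ congruent to $a$ modulo
$B_\dR^+\otimes U$. The class $\exp(a)\in H^1(G_{K'},U)$ of the cocycle $g\mapsto(g-1)x$
does not depend on $x$. The graded pieces of $U$ are $\Qp(j)$ with $j\ge2$, so by
d\'evissage none of
$$B_\cris^{\varphi=1}\otimes U,\qquad B_\dR^+\otimes U,\qquad U,\qquad U^\vee(1)$$
has a non-zero invariant. If $\exp(a)=0$, we may take $x$ invariant, and then $x=0$ and
$a=0$. So $\exp$ is injective. Its source and target both have $\Qp$-dimension
$[K':\Qp]\dim U$, by Step 1 and \ref{in T}. Hence the class of $V$ is $\exp(a)$ for some
$a\in D_\dR(U)$.

\textbf{Step 3.} \emph{Computing $\exp(a)$.} By Lemma \ref{lem approx} below, there is
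$m\in\varphi^*\N$ such that the series $z=\sum_{n\ge0}\varphi^n(m)$ converges in
$\overline{\varphi^*\N}$ and $z\equiv a$ modulo $B_\dR^+\otimes U$. Note that $z$ is fixed by
$G'_\infty$, and that $\varphi(z)-z=-m$.

By Lemma \ref{lem solve}(1), choose $y_0\in W(R)\otimes U$ with
$\varphi(y_0)-(cE)^hy_0=\varphi(\gt)^hm$. Then $y=\gt^{-h}y_0$ satisfies
$$\varphi(y)-y=m.$$
It lies in $\A\otimes U$ by Lemma \ref{lem solve}(2), and in $B_\dR^+\otimes U$ by Lemma
\ref{lem t}(3). So $x=y+z$ belongs to $B_\cris^{\varphi=1}\otimes U$ and is congruent to
$a$. By Step 2, there is a lift $w\in V$ of $1\in\Qp$ such that $(g-1)w=(g-1)x$ for all
$g\in G_{K'}$. In other words $w-x$ is invariant. Thus $V$ is crystalline, with
$$D_\cris(V)=D_\cris(U)\oplus K_0'\cdot(w-x).$$

\textbf{Step 4.} \emph{A model for $V$.} Put $\be=w-y\in\A\otimes V$. The equality
$\be=(w-x)+z$ shows that $\be$ is fixed by $G'_\infty$. So $\be$ is an element of $M'(V)$
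lifting $1\in M'(\Qp)$, and $\varphi(\be)=\be-m$. Define $\M=\N\oplus\gs'[1/p]\be$. Since
$m\in\varphi^*\N$, we get
$$\varphi^*\M=\varphi^*\N\oplus\gs'[1/p]\be.$$
This gives (a). Condition (b) holds because $\gt^h\be=\gt^hw-y_0$. Condition (c) holds
because $w-x=\be-z\in\overline{\varphi^*\M}$.
\end{proof}

\begin{lemma}\label{lem approx}
Let $\N$ be a good model of height $h\ge1$ for $U$. For $m\in u\varphi^*\N$, the series
$\Sigma(m)=\sum_{n\ge0}\varphi^n(m)$ converges in $\overline{\varphi^*\N}$. Every element of
$D_\dR(U)$ is congruent modulo $B_\dR^+\otimes U$ to $\Sigma(m)$ for some such $m$.
\end{lemma}
\begin{proof}
For $m\in\varphi^*\N$ and $s\ge1$, we have
$$\Sigma(u^sm)=u^s(m+\delta_s(m)),\qquad
\delta_s(m):=\sum_{n\ge1}u^{s(p^n-1)}\varphi^n(m).$$
By \eqref{eq decay}, the $n$-th term of $\delta_s(m)$ has norm at most
$|\lfloor s(p^n-1)/e\rfloor!|_p\,p^{hn}\|m\|$. So the series converges in
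$\overline{\varphi^*\N}$, and $\delta_s(m)\to0$ as $s\to\infty$.

Let $Q$ be the image of $\varphi^*\N$ in the Banach space
$(t^{-h}B_\dR^+/B_\dR^+)\otimes U$. It is a finitely generated module over
$\gs'[1/p]/E^h$, which is an Artinian local ring with residue field $K'$. In particular $u$
acts bijectively on $Q$. Also $Q$ is finite-dimensional over $\Qp$, hence closed, so it
contains the image of $\overline{\varphi^*\N}$. By Hensel's lemma, the image of
$\gs'[1/p]/E^h$ in $B_\dR^+/t^h$ contains $K'$. By condition (c), $Q$ therefore contains
the image of $D_\dR(U)=K'\cdot D_\cris(U)$.

Choose elements $m_i\in\varphi^*\N$ lifting a $\Qp$-basis of $Q$. For large $s$, the
elements $m_i+\delta_s(m_i)$ still lift a basis of $Q$, and so do the elements
$\Sigma(u^sm_i)$. As $\Sigma$ is $\Qp$-linear, the lemma follows.
\end{proof}

\section{Overconvergent basis and main theorem}\label{sec OC}
In this section, we bound the iterates of $\psi$ and deduce Theorem \ref{thm main}. Let $T$
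be a finite free $\Zp$-representation of $G_K$ of rank $d\ge1$, and put
$$M=M(T),\qquad\alpha=e(2d+1).$$
We regard $M/p^nM=M(T/p^nT)$ as a submodule of $W_n(\FrR)\otimes T$.

\subsection{The iterates of $\psi$}
\begin{prop}\label{prop key}
Let $\N\subset M$ be a finitely generated $\gs$-submodule, and let $n\ge1$. For all
sufficiently large $j$, the image of $\psi^j(\N)$ in $M/p^nM$ is contained in
$u^{-\alpha n}W_n(R)\otimes T$.
\end{prop}
\begin{proof}
By Theorem \ref{thm lift}, choose $K'$ and a surjection $L\onto T/p^nT$ from a staircase of
rank $nd$. By Theorem \ref{thm model}, $V=L[1/p]$ has a good model $\M$ of height
$h=2nd-2$. By Definition \ref{def good}(a), \eqref{eq psi} and \eqref{eq psi tame},
$$\psi(\M)\subset\psi(\varphi^*\M)\subset\M.$$

The map $M'(L)\to M'(T/p^nT)$ is surjective by \ref{in F}, and it kills $p^nM'(L)$. Also,
$\M[1/u]$ is $p$-adically dense in $M'(V)$, in which $M'(L)$ is an open lattice. We can
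therefore lift generators of the image of $\N$ in $M/p^nM\subset M'(T/p^nT)$ to
$M'(L)\cap\M[1/u]$. Let $\widetilde\N$ be the $\gs$-span of these finitely many lifts. For
large $j$ we have $u^{p^j}\widetilde\N\subset\M$, and then
$$u\,\psi^j(\widetilde\N)=\psi^j(u^{p^j}\widetilde\N)\subset\M\cap M'(L).$$
By Definition \ref{def good}(b), it follows that
$$\gt^hu\,\psi^j(\widetilde\N)\subset(W(R)\otimes V)\cap(W(\FrR)\otimes L)=W(R)\otimes L.$$
Now project to $T/p^nT$ and apply Lemma \ref{lem t}(1). We find that the image of
$\psi^j(\N)$ lies in $u^{-1-e(h+n)}W_n(R)\otimes T$. Finally,
$1+e(h+n)=\alpha n+1-2e\le\alpha n$.
\end{proof}

\subsection{Construction of the basis}
For an integer $\beta\ge0$, put
$$A_\beta=\Big\{\sum_{i\ge0}p^i[x_i]:v_R(x_i)\ge-\beta i\Big\}
=\Big\{\sum_{i\ge0}a_i\Big(\frac p{u^\beta}\Big)^i:a_i\in W(R)\Big\}.$$
Both sets consist of the elements of $W(\FrR)$ whose reduction modulo $p^n$ lies in
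$u^{-\beta(n-1)}W_n(R)$ for every $n\ge1$. Thus $A_\beta$ is a $p$-adically closed subring
of $W(\FrR)$, and it is contained in $W(\FrR)^{\dagger,r}$ when $r\beta<1$.

\begin{thm}\label{thm basis}
There is an $\cO_\E$-basis $\be_1,\dots,\be_d$ of $M$ whose matrix $X\in\GL_d(\A)$ with
respect to a basis of $T$ satisfies
$$u^\alpha X\in{\rm M}_d(A_\alpha)\qquad\text{and}\qquad v_R(\det X\bmod p)\le d.$$
\end{thm}
\begin{proof}
Let $\gD_n$ be the set of $x\in M/p^nM$ whose reduction modulo $p^i$ lies in
$u^{-\alpha i}W_i(R)\otimes T$ for all $1\le i\le n$. It is a finitely generated
$\gs$-module. Indeed, a basis of $M$ gives a basis of $W_n(\FrR)\otimes T$ over
$W_n(\FrR)=W_n(R)[1/u]$. So for some $C$, the coordinates of all elements of $\gD_n$ lie in
$u^{-C}W_n(R)\cap(\cO_\E/p^n)=u^{-C}\gs/p^n$. As $k$ is finite, each $\gD_n$ is compact for
the $u$-adic topology, and the reduction maps $\gD_{n+1}\to\gD_n$ are continuous.

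\textbf{Step 1.} \emph{A basis modulo $p$.} Let $\N$ be the $\gs$-span of a basis of $M$.
After multiplying the basis by a power of $u$, we may assume that the image
$\overline\N$ of $\N$ in $M/pM$ is stable under $\varphi$. Then
$\overline\N=\psi(\varphi(\overline\N))\subset\psi(\overline\N)$. So the
$\psi^j(\overline\N)$ form an increasing sequence. They are $k[\![u]\!]$-modules by
\eqref{eq psi}, and they lie in $\gD_1$ by Proposition \ref{prop key}. The sequence
therefore stabilizes at a $k[\![u]\!]$-lattice $\gL\subset M/pM$, and $\psi(\gL)=\gL$. Choose
a basis $\bar\be_1,\dots,\bar\be_d$ of $\gL$.

\textbf{Step 2.} \emph{Lifting the basis.} Fix $n$. For large $j$, the image of
$\psi^j(\N)$ in $M/p^nM$ lies in $\gD_n$ by Proposition \ref{prop key}, and it maps onto
$\gL$. So the fibre of $\gD_n\to\gD_1$ over $\bar\be_i$ is non-empty and compact. The
inverse limit of these fibres over $n$ is then non-empty; let $\be_i\in M$ be an element of
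it. By Nakayama's lemma, the $\be_i$ form a basis of $M$. By construction, $X\bmod p^n$ has
entries in $u^{-\alpha n}W_n(R)$ for all $n$. This says that
$u^\alpha X\in{\rm M}_d(A_\alpha)$.

\textbf{Step 3.} \emph{The determinant.} This step is needed only for the explicit radius.
Since $\psi(\gL)=\gL$, the last identity of \eqref{eq psi} shows that $u^{p-1}\gL$ lies in
the $k[\![u]\!]$-span of $\varphi(\gL)$. Writing $\bar X=X\bmod p$, we get
$u^{p-1}\bar X=\varphi(\bar X)B$ with $B\in{\rm M}_d(k[\![u]\!])$. Taking determinants gives
$d(p-1)+v_R(\det\bar X)\ge p\,v_R(\det\bar X)$, as required.
\end{proof}

\subsection{Overconvergence}
\begin{proof}[Proof of Theorem \ref{thm main}]
Take $\be_1,\dots,\be_d$ and $X$ as in Theorem \ref{thm basis}, and put
$$\beta=\alpha+d(\alpha+1)=e(d+1)(2d+1)+d\le7ed^2.$$
Let $0<r<1/(7ed^2)$, so that $A_\alpha\subset A_\beta\subset W(\FrR)^{\dagger,r}$. Write
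$u^{d\alpha}\det X=\sum_ip^i[x_i]$. Then $v_R(x_i)\ge-\alpha i$ for all $i$, and
$v_R(x_0)\le d(\alpha+1)$. Hence
$$u^{d\alpha}\det X=[x_0](1+y),\qquad y=\sum_{i\ge1}p^i[x_i/x_0]\in A_\beta\cap pW(\FrR).$$
The geometric series shows that $1+y$ is a unit of $A_\beta$. Non-zero Teichm\"uller
elements, such as $u$ and $[x_0]$, are units of $W(\FrR)^{\dagger,r}$. We conclude that
$$X\in\GL_d(W(\FrR)^{\dagger,r}).$$

Every element of $W(\FrR)\otimes T$ can be written uniquely as $\sum_ia_i\be_i$ with
$a_i\in W(\FrR)$. By what we have just shown, it lies in $W(\FrR)^{\dagger,r}\otimes T$ if
and only if all $a_i$ lie in $W(\FrR)^{\dagger,r}$. It lies in $M(T)$ if and only if all
$a_i$ lie in $\cO_\E$. Since the $\be_i$ are fixed by $H_\infty$, it lies in $\hat M(T)$ if
and only if all $a_i$ lie in $W(\FrR)^{H_\infty}=W(F_\tau)$. Therefore
$$M^{\dagger,r}(T)=\bigoplus_{i=1}^d\cO_\E^{\dagger,r}\be_i,\qquad
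\hat M^{\dagger,r}(T)=\bigoplus_{i=1}^dW(F_\tau)^{\dagger,r}\be_i,$$
and both maps \eqref{eq OC} are isomorphisms.
\end{proof}

\end{document}
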